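\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Essential singularities of affine special K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all isolated singularities of special K\"ahler metrics on Riemann surfaces, with no assumption on the holomorphic cubic form, and count the points which they contribute to the metric completion. We also determine which singularity types and exponents occur on a given compact Riemann surface, and extend the asymptotics to normal crossing divisors in every dimension.
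\end{abstract}

\section{Introduction}

The base of an algebraic integrable system carries a special K\"ahler metric away from the discriminant~\cite{Freed}. Since complete special K\"ahler metrics are flat~\cite{Lu}, singularities are an unavoidable part of this geometry. They have been classified on Riemann surfaces under a finiteness assumption, which we remove in this paper.

An (affine) special K\"ahler structure on a K\"ahler manifold $(M,g,I,\omega)$ is a flat torsion-free connection $\nabla$ with $\nabla\omega=0$ and $(\nabla_XI)Y=(\nabla_YI)X$. It is determined by $g$ together with a holomorphic cubic form $\Xi$, see~\cite{Freed}.

Let $B_1$ be the unit disc, $B_1^*=B_1\setminus\{0\}$, and let $g=w|dz|^2$ be a special K\"ahler metric on $B_1^*$. Haydys~\cite[Thm.\,1.1]{Hay} proved that if $\Xi$ has finite order $n$ at the origin, then
\begin{equation}\label{Eq_Haydys}
w=-|z|^{n+1}\log|z|\,e^{O(1)}\qquad\text{or}\qquad w=|z|^\beta(C+o(1)),\quad \beta<n+1.
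\end{equation}
Under the same hypothesis, Callies and Haydys~\cite{CH} refined this and found the asymptotics of $\nabla$. Haydys and Xu~\cite{HX} related special K\"ahler structures to hyperbolic metrics and showed by an example that $\Xi$ can have an essential singularity. Recently Shi, Wang, and Xu~\cite{SWX} proved that polynomial area growth rules such singularities out. Our main result covers all of them.

\begin{thm}\label{Thm_Main}
Let $g=w|dz|^2$ be any special K\"ahler metric on $B_1^*$ with cubic form $\Xi=\Xi_0\,dz^3\not\equiv0$.
\begin{enumerate}[(i)]
\item The zeros of $\Xi$ do not accumulate at the origin. There are a unique $n\in\Z$ and a unique entire function $\phi$ with $\phi(0)=0$ such that $z^{-n}e^{-\phi(1/z)}\Xi_0$ has a finite non-zero limit at the origin, and
\begin{equation}\label{Eq_Main}
\begin{aligned}
w&=-|z|^{n+1}\log|z|\;e^{\re\phi(1/z)}\,(C+o(1))\qquad\text{or}\\
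w&=|z|^{\beta}\,e^{\re\phi(1/z)}\,(C+o(1))
\end{aligned}
\end{equation}
as $z\to0$, where $C>0$ and $\beta<n+1$. Both alternatives occur for every $n$, every $\phi$, and every $\beta<n+1$.
\item There are a unique $\alpha\ge0$ and a holomorphic coordinate $\zeta$ centred at the origin, unique up to a rotation, such that near the origin
\begin{equation}\label{Eq_NormalForm}
\Xi=\xi(\zeta)\,d\zeta^3,\qquad
g=4\,|\zeta\,\xi(\zeta)|\;\frac{|\zeta|^{-\alpha}-|\zeta|^{\alpha}}{2\alpha}\;|d\zeta|^2.
\end{equation}
For $\alpha=0$ the fraction stands for $-\log|\zeta|$. Conversely, \eqref{Eq_NormalForm} defines a special K\"ahler structure for any $\alpha\ge0$ and any nowhere vanishing holomorphic function $\xi$ on a punctured disc $\{0<|\zeta|<\varepsilon\}$, $\varepsilon\le1$.
\end{enumerate}
\end{thm}

Thus, germs of non-flat special K\"ahler structures at a puncture are classified by the pairs $(\alpha,\xi\,d\zeta^3)$ modulo rotations. For the flat case see Remark~\ref{Rem_Flat}. We call the singularity \emph{logarithmic} in the first case of~\eqref{Eq_Main}, where we put $\beta=n+1$, and \emph{of power type} in the second. We call $\beta$ its \emph{exponent}.

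The degree of $\phi$ has a geometric meaning. Equip $X=\{0<|z|\le\frac12\}$ with the length metric of $g$, let $\mathcal A(r)$ be the area of $\{r<|z|<\frac12\}$, and put $\deg\phi=\infty$ if $\phi$ is transcendental.

\begin{thm}\label{Thm_Completion}
In the setting of Theorem~\ref{Thm_Main}, if $\phi\ne0$, then $X$ has infinite diameter and its metric completion adds exactly $\deg\phi$ points. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Xi$ has finite order at the origin;
\item $w$ satisfies~\eqref{Eq_Haydys} for some $n$;
\item $X$ is either complete or bounded;
\item $\liminf_{r\to0}\, r\log\mathcal A(r)=0$.
\end{enumerate}
\end{thm}

Condition (iv) replaces the polynomial bound of~\cite{SWX} by $e^{o(1/r)}$ along a sequence. This is optimal, since $\phi(s)=\varepsilon s$ gives $\limsup r\log\mathcal A(r)\le\varepsilon$.

Haydys and Xu~\cite{HX} found two inequalities which are necessary for the existence of a special K\"ahler structure with prescribed singularities and meromorphic $\Xi$ on a compact surface, and proved that they are sufficient on the sphere. On other surfaces they need not be (Example~\ref{Ex_Torus}). Once essential singularities are admitted, the same inequalities give the exact answer in every genus.

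\begin{thm}\label{Thm_Global}
Let $p_1,\dots,p_k$, $k\ge1$, be distinct points of a compact Riemann surface $\Sigma$ of genus $\gamma$. Assign to each $p_j$ a type and an exponent $\beta_j\in\R$, where $\beta_j\in\Z$ for the logarithmic type. Put $\nu_j=\beta_j-1$ for the logarithmic type and $\nu_j=\lfloor\beta_j\rfloor$ for the power type. A special K\"ahler structure on $\Sigma\setminus\{p_1,\dots,p_k\}$ with $\Xi\not\equiv0$ and these singularities exists if and only if
\begin{equation}\label{Eq_Global}
\sum\beta_j>4(\gamma-1)\qquad\text{and}\qquad\sum\nu_j\le6(\gamma-1).
\end{equation}
It can be chosen so that $\phi=0$ at $p_2,\dots,p_k$, and $\phi$ is a polynomial of degree at most $\max(2\gamma-1,0)$ at $p_1$.
\end{thm}

Finally, \eqref{Eq_Main} has a counterpart in every dimension. For $1\le k\le m$ put $M_k=(B_1^*)^k\times B_1^{m-k}$ and $\ell_j=-\log|z_j|$. We call a holomorphic tensor on $M_k$ \emph{meromorphic} if its product with a power of $z_1\cdots z_k$ extends holomorphically to $B_1^m$. We call $\Xi$ \emph{non-degenerate} if at some point $\Xi(v,\cdot,\cdot)\neq0$ for all $v\ne0$. For $m=1$ this just means $\Xi\not\equiv0$.

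\begin{thm}\label{Thm_AllDim}
Let $g$ be any special K\"ahler metric on $M_k$.
\begin{enumerate}[(i)]
\item There is a flat K\"ahler metric $h_0+\dots+h_k$ on $M_k$, whose summands are parallel semi-positive Hermitian forms, such that
\[
g=(1+o(1))\,(h_0+\ell_1h_1+\dots+\ell_kh_k)\qquad\text{as }z\to0,
\]
uniformly on tangent vectors. Furthermore,
\begin{equation}\label{Eq_Det}
\det(g_{a\bar b})=|z_1|^{\beta_1}\cdots|z_k|^{\beta_k}\,e^{\re f}\,P(\ell_1,\dots,\ell_k)\,(1+o(1)),
\end{equation}
where $\beta_j\in\R$, $f$ is holomorphic on $M_k$, and $P$ is a homogeneous polynomial of degree $r\le m$, which is positive on $\R_{>0}^k$.
\item Suppose $\Xi$ is non-degenerate. Then $\Xi$ is meromorphic if and only if $g\le C|z_1\cdots z_k|^{-N}|dz|^2$ near the origin for some $C$ and $N$. In this case one can take $f=0$.
\end{enumerate}
\end{thm}

We work with the period map instead of the Kazdan--Warner equation used in~\cite{Hay}. The period map stays tame even if $\Xi$ does not. This is the weight one case of the nilpotent orbit theorem~\cite{Schmid}, which is known for arbitrary monodromy~\cite{SS,Deng} and was used in~\cite{TZ} to estimate the special K\"ahler metrics of Lagrangian fibrations. We include an elementary proof of the explicit version needed here. In real dimension two it yields that $\Xi$ has no zeros near the puncture. Once this is known, \eqref{Eq_NormalForm} can also be read off from the correspondence of~\cite{HX} and the local models of hyperbolic metrics~\cite{Nitsche,Heins,FSX}.

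\section{Affine special K\"ahler metrics near a divisor}

On $V=\R^m\times\R^m$ consider the symplectic form $\Omega((x_1,p_1),(x_2,p_2))=x_1\cdot p_2-p_1\cdot x_2$, extended complex bilinearly to $V_\C$, and the Hermitian form $H(v)=\frac1{2i}\Omega(\bar v,v)$. Thus $H(x,p)=\im(\bar x\cdot p)$.

We use the following description from~\cite[\S1]{Freed}, see also~\cite[\S3]{HX}. A special K\"ahler structure amounts to local systems of holomorphic functions $(Z,W)\in\C^m\times\C^m$, related on overlaps by $Sp(V)$ and translations, such that $Z$ is a coordinate system and $dW=\tau\,dZ$ with $\tau$ symmetric and $\im\tau>0$. In these terms $g=\sum\im\tau_{ab}\,dZ_a\,d\bar Z_b$ and $\Xi=\frac14\sum d\tau_{ab}\,dZ_a\,dZ_b$.

Hence on the universal covering $\tilde M$ we have a closed holomorphic $V_\C$-valued 1-form $\sigma=(dZ,dW)$, on which deck transformations act through $Sp(V)$. For holomorphic vector fields $v,v',v''$ it satisfies
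\begin{equation}\label{Eq_Sigma}
\Omega(\sigma v,\sigma v')=0,\qquad g(v)=H(\sigma v),\qquad \Xi(v,v',v'')=\tfrac14\,\Omega\bigl(\sigma v',\partial_v(\sigma v'')\bigr),
\end{equation}
where $g(v)$ is the squared length of $v$.

Now let $M=M_k$ and write $z_j=e^{2\pi it_j}$ for $j\le k$. Then $\tilde M=\mathbb H^k\times B_1^{m-k}$, where $\mathbb H$ is the upper half-plane. We denote its points by $t$ and put $t^0=(i,\dots,i,0,\dots,0)$. For the deck transformations $\gamma_j\colon t_j\mapsto t_j+1$ we have $\gamma_j^*\sigma=T_j\sigma$ with commuting $T_j\in Sp(V)$.

Let $\varrho(t,t')$ be the maximum of the Poincar\'e distances (of curvature $-1$) between corresponding coordinates. By the Schwarz lemma, any holomorphic $F\colon\tilde M\to\mathbb H$ satisfies
\begin{equation}\label{Eq_Schwarz}
\im F(t)\le e^{\varrho(t,t')}\im F(t'),\qquad |F(t)|\le e^{\varrho(t,t')}|F(t')|.
\end{equation}
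The next statement is a variant of Borel's lemma, cf.~\cite[Lemma 4.5]{Schmid}.

\begin{prop}\label{Prop_Monodromy}
Let $T_j=S_je^{N_j}$ be the Jordan decomposition. Then the $S_j$ generate a subgroup of $Sp(V)$ with compact closure $G$, and $N_iN_j=0$ for all $i,j$.
\end{prop}
\begin{proof}
The real isomorphism $\re\sigma\colon T_t\tilde M\to V$ transports $g$ to a norm $\|\cdot\|_t$ on $V$, and $\|T_ju\|_{\gamma_jt}=\|u\|_t$. Given $u\in V$, choose real Darboux coordinates in which $u=(0,p)$. In these coordinates again $\sigma=(dZ,\tau\,dZ)$ with $\tau$ symmetric and $\im\tau>0$, and $\|u\|_t^2=p^\top(\im\tau(t))^{-1}p$. Applying~\eqref{Eq_Schwarz} to the functions $x^\top\tau x$, $x\in\R^m\setminus\{0\}$, we get $\|u\|^2_t\le e^{\varrho(t,t')}\|u\|^2_{t'}$.

For $\nu\in\Z^k$ we have $e^{\varrho(t^0,t^0+\nu)}\le2+|\nu|^2$, and therefore $\|T_1^{\nu_1}\cdots T_k^{\nu_k}\|\le C(1+|\nu|)$. Hence all eigenvalues of the commuting semisimple operators $S_j$ have modulus one, so $G$ is compact. It follows that $\exp(l\sum\nu_jN_j)=O(l)$ as the integer $l$ tends to infinity. Thus $(\sum\nu_jN_j)^2=0$ for all $\nu$. Since the $N_j$ commute, $N_iN_j=0$.
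\end{proof}

\begin{prop}\label{Prop_Coframe}
There are an integer $r\in[0,m]$, a closed holomorphic coframe $\theta$ on $\tilde M$ with values in $\C^r\times\C^{m-r}$, and a holomorphic symmetric matrix $\Pi=\left(\begin{smallmatrix}A&E\\E^\top&D\end{smallmatrix}\right)$ on $\tilde M$ with the following properties.
\begin{enumerate}[(a)]
\item $\Xi=\frac14\theta^\top d\Pi\,\theta$, and for $\theta(v)=(x,y)$ we have
\begin{equation}\label{Eq_Metric}
g(v)=\im\bigl(\bar x\cdot(Ax+Ey)\bigr)+\tfrac12|y|^2-\tfrac12|E^\top x+Dy|^2.
\end{equation}
\item $\gamma_j^*\theta=R_j\theta$ and $\gamma_j^*\Pi=\bar R_j\Pi R_j^{-1}+\diag(L_j,0)$. Here the $R_j\in O(r)\times U(m-r)$ commute with each other and with all $\diag(L_i,0)$. The $r\times r$ matrices $L_j$ are real symmetric, $L_j\ge0$, and $\sum L_j$ is positive definite.
\item There are finitely many $a\in[0,1)^k$ and holomorphic matrices $Q_a$ on $B_1^m$ such that
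\[
\Pi=\sum_jt_j\diag(L_j,0)+\sum_az^aQ_a(z),\qquad z^a=e^{2\pi i\sum a_jt_j}.
\]
\item As $z\to0$, the block $D$ tends to a matrix $D_0$ of operator norm less than one, and the Hermitian form $|D_0y|^2$ is invariant under the $R_j$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{Prop_Monodromy}, the space $V_0=\sum N_j(V)$ is isotropic. It is also $G$-invariant. Put $r=\dim V_0$. The compact group $G$ preserves a complex structure on $V$ compatible with $\Omega$. Extending an orthonormal basis of $V_0$ to a unitary basis of $V$, we obtain Darboux coordinates $(x,p)\in\R^{2r}$, $(x',p')\in\R^{2(m-r)}$ in which $V_0$ is the $p$-space. Each element of $G$ acts on $x$ and $p$ by the same orthogonal matrix, and on $x'+ip'$ by a unitary one. Since $N_j\in\mathfrak{sp}(V)$ takes values in $V_0$, it vanishes on $\{x=0\}$ and is given by a symmetric map $x\mapsto L_jx$ into the $p$-space. The images of the $L_j$ span $\R^r$, so $\bigcap\ker L_j=0$.

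On $V_\C$ put $y=(x'-ip')/\sqrt2$ and $q=(p'-ix')/\sqrt2$. Then $(x,y;p,q)$ are complex Darboux coordinates, and
\[
H=\im(\bar x\cdot p)+\tfrac12\bigl(|y|^2-|q|^2\bigr).
\]
An element of $G$ acts on $(x,y)$ by some $R\in O(r)\times U(m-r)$ and on $(p,q)$ by $\bar R$. Let $R_j$ correspond to $S_j$. As $H\le0$ on $\{x=y=0\}$, the $(x,y)$-component $\theta$ of $\sigma$ is a coframe. Write the $(p,q)$-component as $\Pi\theta$. Then~\eqref{Eq_Sigma} gives the symmetry of $\Pi$ and (a), while $\gamma_j^*\sigma=S_j(1+N_j)\sigma$ gives the transformation rules in (b).

The positivity of~\eqref{Eq_Metric} implies
\[
\|D\|<1,\qquad |E^\top x|^2<2\,\bar x\cdot(\im A)x\quad\text{for }x\ne0.
\]
Apply~\eqref{Eq_Schwarz} to $x^\top Ax$ for real $x$ and polarize. Together with the last inequalities this yields $\|\Pi(t)\|\le Ce^{\varrho(t,t^0)}$. Hence $\Pi_0=\Pi-\sum t_j\diag(L_j,0)$ satisfies
\begin{equation}\label{Eq_LogGrowth}
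\|\Pi_0\|\le C(\ell_1+\dots+\ell_k)\qquad\text{for }0\le\re t_j\le1,\quad |z_1|,\dots,|z_m|\le\tfrac12.
\end{equation}
Moreover, $\gamma_j^*\Pi_0=\bar R_j\Pi_0R_j^{-1}$. The maps $Y\mapsto\bar R_jYR_j^{-1}$ are commuting unitary operators on the space of matrices. The component of $\Pi_0$ with joint eigenvalues $e^{2\pi ia_j}$, $a\in[0,1)^k$, has the form $z^aQ_a$, where $Q_a$ is single-valued on $M_k$. By~\eqref{Eq_LogGrowth} and $a_j<1$, the Laurent series of $Q_a$ contains no negative powers. This proves (c).

Letting $z_j\to0$ with the other coordinates fixed, we have $0<\im A=\frac{\ell_j}{2\pi}L_j+O(1)$. So $L_j\ge0$, and $\bigcap\ker L_j=0$ completes the proof of (b).

Finally, $Q_0$ is the average of $\bar R\,\Pi_0R^{-1}$ over $G$. Hence its lower right block has norm less than one on $M_k$, and by the maximum principle also at the origin. Let $D_0$ be the value of this block at the origin. It is $G$-invariant, and $z^a\to0$ for $a\ne0$, so (d) follows.
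\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_AllDim}]
For $\theta(v)=(x,y)$ put
\[
h_0(v)=\tfrac12\bigl(|y|^2-|D_0y|^2\bigr),\qquad h_j(v)=\tfrac1{2\pi}\,\bar x\cdot L_jx.
\]
These forms descend to $M_k$, have constant coefficients in the closed coframe $\theta$, and have a positive definite sum. So the sum is a flat K\"ahler metric for which they are parallel. By Proposition~\ref{Prop_Coframe},
\[
g=h_0+\sum\ell_jh_j+O\bigl(|x|^2+|x||y|\bigr)+o\bigl(|y|^2\bigr).
\]
Since $h_0+\sum\ell_jh_j\ge c\,(|x|^2\min\ell_j+|y|^2)$ and $\min\ell_j\to\infty$, the first claim follows.

Diagonalizing the $R_j$ simultaneously, we find a matrix $\mathcal R=U\diag(z^{c_1},\dots,z^{c_m})$, with $U$ unitary and $c_a\in\R^k$, such that $\gamma_j^*\mathcal R=R_j\mathcal R$. Then $\theta=\mathcal R\,\Theta\,dz$, where $\Theta\colon M_k\to GL_m(\C)$ is holomorphic. The nowhere vanishing function $\det\Theta$ is a Laurent monomial in $z_1,\dots,z_k$ times $e^{f/2}$ with $f$ holomorphic on $M_k$. This gives~\eqref{Eq_Det}, where $P$ is a positive multiple of $\det\sum\ell_jL_j$.

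We turn to (ii). By (i), the bound on $g$ holds if and only if $\Theta$ is meromorphic. In that case $\det\Theta$ is a Laurent monomial times a unit, so we can take $f=0$. Let $\Xi_i$ be the matrix $(\Xi(\partial_i,\partial_a,\partial_b))_{a,b}$. Then
\begin{equation}\label{Eq_Algebraic}
\Xi_i=\Theta^\top\Phi_i\,\Theta,\qquad\text{where}\quad\Phi_i=\tfrac14\,\mathcal R^\top\frac{\partial\Pi}{\partial z_i}\,\mathcal R.
\end{equation}
By (b) and (c) of Proposition~\ref{Prop_Coframe}, the $\Phi_i$ are single-valued and meromorphic. So $\Xi$ is meromorphic if $\Theta$ is.

Conversely, suppose that $\Xi$ is meromorphic. Let $\mathcal K$ be the field of fractions of $\mathcal O(B_1^m)$ and $\mathcal L$ its extension generated by the entries of $\Theta$. Let $\delta$ be a $\mathcal K$-linear derivation of $\mathcal L$, and put $Y=\Theta^{-1}\delta\Theta$. Applying $\delta$ to~\eqref{Eq_Algebraic} we get $Y^\top\Xi_i+\Xi_iY=0$. Hence the trilinear form $\Xi(v,v',Yv'')$ on $\mathcal L^m$ is symmetric in the first two arguments and skew in the last two, so it vanishes. Non-degeneracy gives $Y=0$, that is, $\delta=0$.

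A finitely generated field extension in characteristic zero without non-zero derivations is algebraic. So each entry $u$ of $\Theta$ satisfies $a_du^d+\dots+a_0=0$ with $a_i\in\mathcal O(B_1^m)$ and $a_d\not\equiv0$. Then $a_du$ is a root of a monic polynomial over $\mathcal O(B_1^m)$. It is therefore locally bounded and extends holomorphically to $B_1^m$. Thus $u$ is a quotient of holomorphic functions on $B_1^m$ with poles only on $\{z_1\cdots z_k=0\}$, and $\Theta$ is meromorphic.
\end{proof}

\section{Normal forms on the punctured disc}

On a Riemann surface, $g=w|dz|^2$ and $\Xi=\Xi_0\,dz^3\not\equiv0$ determine
\begin{equation}\label{Eq_Hyperbolic}
\tilde g=\frac{16|\Xi_0|^2}{w^2}\,|dz|^2=\frac{|d\tau|^2}{(\im\tau)^2},
\end{equation}
which is a metric of curvature $-1$ branched at the zeros of $\Xi$. The following converse is due to Haydys and Xu~\cite{HX}.

\begin{prop}\label{Prop_Construct}
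Let $S$ be a Riemann surface and $\tau\colon\tilde S\to\mathbb H$ a non-constant holomorphic map, on which deck transformations act by real M\"obius transformations. Let $\Xi$ be a holomorphic cubic form on $S$ whose lift has the same zero divisor as $d\tau$. Then $\Xi$ is the cubic form of a special K\"ahler structure on $S$ satisfying~\eqref{Eq_Hyperbolic}.
\end{prop}
\begin{proof}
Let $\theta$ be a square root of the nowhere vanishing quadratic differential $4\Xi/d\tau$ on $\tilde S$. If a deck transformation takes $\tau$ to $(a\tau+b)/(c\tau+d)$ with $ad-bc=1$, it takes $\theta$ to $\pm(c\tau+d)\theta$ and $\tau\theta$ to $\pm(a\tau+b)\theta$. Hence $(dZ,dW)=(\theta,\tau\theta)$ defines the required structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
Apply Proposition~\ref{Prop_Coframe} with $m=k=1$.

If $r=1$, then $R_1=\pm1$, so $\Pi=A=Lt+Q_0(z)$ with $L>0$. Hence $\zeta=e^{2\pi iA/L}=ze^{2\pi iQ_0/L}$ is a coordinate near the origin, and
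\[
g=(\im A)\,|\theta|^2=-\frac L{2\pi}\log|\zeta|\,|\theta|^2,\qquad \Xi=\frac14\,dA\,\theta^2=\frac L{8\pi i}\,\frac{d\zeta}\zeta\,\theta^2.
\]
This is~\eqref{Eq_NormalForm} with $\alpha=0$.

If $r=0$, then $\Pi=D=z^aQ_a(z)$ for a single $a\in[0,1)$, and
\[
g=\tfrac12(1-|D|^2)\,|\theta|^2,\qquad\Xi=\tfrac14\,dD\,\theta^2.
\]
In particular $D$ is not constant. Put $\hat D=(D-D_0)/(1-\bar D_0D)$. If $a>0$, then $D_0=0$ and $\hat D=D$. If $a=0$, then $\hat D$ is holomorphic on $B_1$ and vanishes at the origin. In both cases $\hat D$ is $z^\alpha$ times a unit for some $\alpha>0$, so $\hat D=\zeta^\alpha$ for a coordinate $\zeta$. Therefore
\[
g=2|\Xi|\,\frac{1-|D|^2}{|dD|}=2|\Xi|\,\frac{1-|\hat D|^2}{|d\hat D|}=2|\xi|\,\frac{1-|\zeta|^{2\alpha}}{\alpha|\zeta|^{\alpha-1}}\,|d\zeta|^2,
\]
which is again~\eqref{Eq_NormalForm}.

In both cases $d\Pi$ has no zeros in a punctured neighbourhood of the origin. As $\theta$ vanishes nowhere, the same is true of $\Xi$. So $\Xi_0=z^ne^f$ there, where $n$ is the winding number of $\Xi_0$ and $f$ is holomorphic. The principal part of $f$ is $\phi(1/z)$ with $\phi$ entire and $\phi(0)=0$. The uniqueness of $n$ and $\phi$ is clear. Since $\xi=\Xi_0\,(d\zeta/dz)^{-3}$, formula~\eqref{Eq_NormalForm} yields~\eqref{Eq_Main}, with the logarithmic type for $\alpha=0$ and
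\begin{equation}\label{Eq_Beta}
\beta=n+1-\alpha.
\end{equation}

To prove the uniqueness in (ii), observe that~\eqref{Eq_NormalForm} says that $\tilde g$ is the pull-back of the Poincar\'e metric by $\zeta^\alpha\in B_1$ if $\alpha>0$, and by $\frac1{2\pi i}\log\zeta\in\mathbb H$ if $\alpha=0$. So $2\pi\alpha$ is the cone angle of $\tilde g$. Two admissible coordinates give two developing maps of $\tilde g$, which differ by a holomorphic automorphism of the target. For $\alpha>0$ this automorphism fixes $0\in B_1$. For $\alpha=0$ it commutes with $t\mapsto t+1$, and so is a real translation. Either way the two coordinates have the same modulus, and hence differ by a rotation.

Conversely, given $\alpha$ and $\xi$, apply Proposition~\ref{Prop_Construct} to $\Xi=\xi\,d\zeta^3$, with $\tau=i(1+\zeta^\alpha)/(1-\zeta^\alpha)$ for $\alpha>0$ and $\tau=\frac1{2\pi i}\log\zeta$ for $\alpha=0$. The choice $\zeta=z$, $\xi=z^ne^{\phi(1/z)}$, $\alpha=n+1-\beta$ realizes any of the asymptotics~\eqref{Eq_Main} on $B_1^*$.
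\end{proof}

Notice that $n$ and $\alpha$, and hence the type and the exponent, do not depend on the coordinate $z$.

\begin{rem}\label{Rem_Flat}
If $\Xi\equiv0$, then $\log w$ is harmonic, so the second formula in~\eqref{Eq_Main} holds with some $\beta\in\R$ and some entire $\phi$. All $\beta$ and $\phi$ occur, with $\nabla$ the Levi-Civita connection. Flat metrics of polynomial area growth are classified in~\cite{LX}.
\end{rem}

\begin{ex}
By Theorem~\ref{Thm_Main}, a non-zero germ of a holomorphic cubic form at a puncture comes from a special K\"ahler structure if and only if its zeros do not accumulate at the puncture. For instance, $\exp(e^{1/z})\,dz^3$ does, whereas $\sin(1/z)\,dz^3$ does not.
\end{ex}

\section{The metric completion}

Put $s=1/z$, so that $X=\{|s|\ge2\}$. By~\eqref{Eq_Main}, on $X$ the metric $g$ is uniformly equivalent to
\[
g_\kappa=(\log|s|)^\kappa\,|s|^{2b}e^{2\re\psi(s)}|ds|^2,
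\]
where $\psi=\phi/2$, $b=-\beta/2-2$, and $\kappa\in\{0,1\}$. Let $d_\kappa$ be the corresponding length metric on $X$, and let $\partial_\kappa X$ be the set of points added in its completion. Any sequence converging to such a point satisfies $s\to\infty$.

\begin{prop}\label{Prop_Count}
For any non-constant entire function $\psi$, any $b\in\R$, and $\kappa\in\{0,1\}$, the space $(X,d_\kappa)$ is unbounded and $\partial_\kappa X$ consists of exactly $\deg\psi$ points.
\end{prop}

For flat metrics with trivial holonomy this count goes back to Nevanlinna~\cite{Nev} and to Biswas and P\'erez-Marco~\cite{BP}. We have to allow both holonomy and the logarithmic factor. Step~4 below uses the familiar combination of a logarithmic change of variable and Koebe's theorem, cf.~\cite{EL}.

\begin{proof}
Let $\Gamma=\{|s|=2\}$, and for $p\in\partial_0X$ put $U_p(\varepsilon)=\{x\in X\mid d_0(x,p)<\varepsilon\}$.

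\smallskip
\emph{Step 1. The space $X$ is unbounded, and for small $\varepsilon$ every loop in $U_p(\varepsilon)$ is contractible in $X$.}

Let $F$ be a multivalued primitive of $s^be^\psi ds$. Going around $\Gamma$ takes $F$ to $e^{2\pi ib}F+c$. If $b\notin\Z$, we arrange $c=0$ by adding a constant and put $f=|F|$. If $b\in\Z$, we put $f=|\re(\mu F)|$, where $|\mu|=1$ and $\re(\mu c)=0$. Then $f$ is single-valued, subharmonic, and $1$-Lipschitz for $d_0$.

If $f$ were bounded, the gradient estimate on discs of radius one would bound $F'$ on $\{|s|\ge3\}$. This would give $\re\psi\le C\log|s|$, forcing $\psi$ to be constant. So $f$ is unbounded, and hence so are $d_0$ and $d_1\ge\sqrt{\log2}\,d_0$.

Suppose $U_p(\varepsilon)$ contains a non-contractible loop for every $\varepsilon$. These loops tend to infinity as $\varepsilon\to0$, and $f$ is uniformly bounded on them. By the maximum principle $f$ is bounded on $X$, a contradiction.

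\smallskip
\emph{Step 2. For $x\in X\setminus\Gamma$ put $\delta(x)=d_0(x,\Gamma\cup\partial_0X)$. Then
\begin{equation}\label{Eq_Delta}
\delta(x)\le2|x|^{b+1}e^{\re\psi(x)}\log|x|.
\end{equation}
If $\delta(x)<d_0(x,\Gamma)$, then some $g_0$-geodesic of length $\delta(x)$ runs from $x$ to a point of $\partial_0X$, and this geodesic has finite $g_1$-length.}

Write $\delta=\delta(x)$. Since $g_0$ is flat, its exponential map at $x$ is a holomorphic local isometry $e_x\colon\{|u|<\delta\}\to X$, and $|e_x'(0)|=|x|^{-b}e^{-\re\psi(x)}$. The function $\log|e_x|$ is positive and harmonic, so Harnack's inequalities give
\[
\frac{|e_x'(0)|}{|x|}\le\frac{2\log|x|}\delta,\qquad\log|e_x(u)|\le\frac{2\delta\log|x|}{\delta-|u|}.
\]
The first inequality is~\eqref{Eq_Delta}. The second shows that the image of each radius has finite $g_1$-length, because $(\delta-|u|)^{-1/2}$ is integrable along it.

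Assume that $\delta<d_0(x,\Gamma)$ and that none of these geodesics converges to a point of $\partial_0X$. Then all of them extend beyond length $\delta$. The domain of the exponential map is open, so it contains a closed disc of some radius $\delta'$ with $\delta<\delta'<d_0(x,\Gamma)$. Every path from $x$ of length less than $\delta'$ lifts to this disc. Hence the $\delta'$-ball about $x$ is relatively compact in $X$, which contradicts $d_0(x,\partial_0X)=\delta$.

\smallskip
In Steps 3--5 we assume that $\partial_\kappa X$ has $N<\infty$ points.

\smallskip
\emph{Step 3. The set $\partial_0X$ has at most $N$ points.}

Only the case $\kappa=1$ needs a proof. The identity of $X$ is Lipschitz from $d_1$ to $d_0$ and induces a map $\partial_1X\to\partial_0X$. Let $p\in\partial_0X$ and let $x\in X$ be close to $p$. By Step~2, the image of this map contains a point within $2d_0(x,p)$ of $p$. So the image is dense. Being finite, it is all of $\partial_0X$.

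\smallskip
\emph{Step 4. For each $p\in\partial_0X$ and small $\varepsilon$, the function $\psi$ is injective on $U_p(\varepsilon)$.}

Take $\varepsilon$ as in Step~1 and smaller than half the distance from $p$ to the rest of $\Gamma\cup\partial_0X$. By Step~2, each $x\in U=U_p(\varepsilon)$ is joined to $p$ by a geodesic of length $d_0(x,p)$. Points close to $p$ are joined to each other by short paths within $U$. Hence $U$ is connected. By Step~1 we can fix single-valued branches of $s^b$ and $F$ on $U$. The latter has a limit at $p$, and after subtracting this limit we have $|F(x)|=d_0(x,p)$.

Thus $F\colon U\to\{0<|F|<\varepsilon\}$ is a local isometry. A partial lift of a smooth compact path has finite length, so it converges to a point of the completion whose distance to $p$ lies in $(0,\varepsilon)$. Such a point belongs to $U$. So paths lift, and $F$ is a covering.

If this covering were finite, $U$ would be conformally a punctured disc, with $s\to\infty$ at the puncture. Then $U$ would contain all large circles, contrary to Step~1. Therefore there is a biholomorphism $\chi\colon\{\re v>0\}\to U$ with $F(\chi(v))=\varepsilon e^{-v}$. Taking the logarithmic derivative of $\chi^be^{\psi\circ\chi}\chi'=-\varepsilon e^{-v}$ we obtain
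\[
(\psi\circ\chi)'=-1-b\,\frac{\chi'}\chi-\frac{\chi''}{\chi'}.
\]
On the disc of radius $\re v$ about $v$ the function $\chi$ is univalent and omits $0$. By Koebe's one-quarter theorem and Bieberbach's inequality, both $|\chi'/\chi|$ and $|\chi''/\chi'|$ are at most $4/\re v$. Hence $\re(\psi\circ\chi)'<0$ on the half-plane $\{\re v>4(|b|+1)\}$, and integration along segments shows that $\psi\circ\chi$ is injective there. The image of this half-plane under $\chi$ is $U_p(\varepsilon e^{-4(|b|+1)})$.

\smallskip
\emph{Step 5. The function $\psi$ is a polynomial of degree at most $N$.}

Fix $\varepsilon$ such that $\psi$ is injective on every $U_p(\varepsilon)$. Outside these sets $\delta(x)$ has a positive lower bound for $|x|\ge3$. So by~\eqref{Eq_Delta},
\[
\re\psi(s)\ge-C\log(2+|s|)\qquad\text{on }\ \C\setminus\textstyle\bigcup_pU_p(\varepsilon).
\]
Hence for large $R$ the function $\psi_R(s)=\psi(Rs)/\sqrt R$ takes each of the values $-1$ and $-2$ at most $N$ times in $B_1$, counting multiplicities.

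Fix $2N+1$ disjoint annuli in $B_1$ centred at the origin. Along some sequence $R\to\infty$, the functions $\psi_R$ omit both values on the same annulus. By Montel's theorem, after passing to a subsequence, on the middle circle of this annulus the $\psi_R$ are either uniformly bounded or tend uniformly to infinity. In the first case Cauchy's estimates make $\psi$ constant, which is excluded. In the second case let $a\in\C$. By Rouch\'e's theorem, $\psi_R-a/\sqrt R$ eventually has as many zeros inside the circle as $\psi_R+1$. So $\psi$ takes every value at most $N$ times in $\C$, and the claim follows from Picard's theorem.

\smallskip
\emph{Step 6. If $\psi$ is a polynomial of degree $d$, then $\partial_\kappa X$ has at most $d$ points.}

For large $R$, the map $v=\psi(s)$ is a $d$-sheeted covering of $\{|v|\ge R\}$ by a neighbourhood of infinity in $X$. There the length element of $g_\kappa$ is uniformly equivalent to $\lambda(v)|dv|$, where
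\[
\lambda(v)=|v|^{(b+1)/d-1}(\log|v|)^{\kappa/2}e^{\re v}.
\]
Increasing $R$, we may assume that the gradient of $\log\lambda-\re v$ has norm at most $\frac12$. Then the horizontal ray going left from $v$ has $\lambda$-length at most $2\lambda(v)$, provided it stays in $\{|v|\ge R\}$. A lift of such a ray eventually lies in one of the $d$ lifts of the half-plane $\{\re v<-R\}$. Rays in the same lifted half-plane have the same limit, since the lengths of the vertical segments between them tend to zero. This gives at most $d$ points of $\partial_\kappa X$.

Now let $x_i$ converge to a point of $\partial_\kappa X$ and put $v_i=\psi(x_i)$, so that $v_i\to\infty$. A path from $x_i$ leaving the lift of $\{|v-v_i|<1\}$ has length at least $c\lambda(v_i)$. Hence $\lambda(v_i)\to0$. In particular, for large $i$ the point $v_i$ lies outside the half-strip $\{\re v\ge0,\ |\im v|\le R\}$, so its ray stays in $\{|v|\ge R\}$. Thus $x_i$ is within $C\lambda(v_i)$ of one of the points found above, and its limit is one of them.

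\smallskip
By Step~5, the set $\partial_\kappa X$ has at least $\deg\psi$ points, and by Step~6 it has no more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Completion}]
The first statement is Proposition~\ref{Prop_Count}. Since (i) means $\phi=0$, it also shows that (iii) implies (i). (For complete $X$ this is in the spirit of Huber's work~\cite{Huber}.) If $\phi=0$, then by~\eqref{Eq_Main} the space $X$ is bounded for $\beta>-2$ and complete for $\beta\le-2$, so (i) implies (iii). By~\eqref{Eq_Main} again, (i) implies (ii), which clearly implies (iv).

It remains to show that (iv) fails if $\phi=\sum_{j\ge1}c_js^j$ has a coefficient $c_j\ne0$. By~\eqref{Eq_Main} we have $w\ge c|z|^Ne^{\re\phi(1/z)}$ on $X$ for some $N\ge0$. Let $|z|=2r$ with $r<\frac16$. The mean value inequality on the disc of radius $r$ about $z$ gives $e^{\re\phi(1/z)}\le Cr^{-N-2}\mathcal A(r)$. Together with Carath\'eodory's inequality $|c_j|R^j\le2\max_{|s|=R}\re\phi$, this yields
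\[
\log\mathcal A(r)\ge\tfrac12|c_j|\,(2r)^{-j}-O(|\log r|).
\]
Hence $\liminf r\log\mathcal A(r)>0$.
\end{proof}

\section{Compact Riemann surfaces and further examples}

We use the following theorem of Heins~\cite{Heins}. Given finitely many distinct points of $\Sigma$ and numbers $\alpha_i\ge0$, a conformal metric of curvature $-1$ with cone angles $2\pi\alpha_i$ at these points (cusps if $\alpha_i=0$) exists if and only if
\begin{equation}\label{Eq_Heins}
\sum(\alpha_i-1)<2\gamma-2.
\end{equation}
Near a point with $\alpha_i>0$, a suitable developing map into $B_1$ has the form $\zeta^{\alpha_i}$ in a suitable coordinate, see also~\cite{Nitsche,FSX}.

\begin{proof}[Proof of Theorem~\ref{Thm_Global}]
Suppose the structure exists, and let $n_j,\alpha_j$ be its invariants at $p_j$. By Theorem~\ref{Thm_Main}, the zero divisor $\mathcal Z$ of $\Xi$ on $\Sigma\setminus\{p_1,\dots,p_k\}$ is finite. Let $\Xi'$ be a non-zero meromorphic cubic form on $\Sigma$. The residue theorem for $d\log(\Xi/\Xi')$ gives
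\begin{equation}\label{Eq_Degree}
\deg\mathcal Z+\sum n_j=6(\gamma-1).
\end{equation}
At a logarithmic point $n_j=\nu_j$. At a point of power type, $\beta_j<n_j+1$ is equivalent to $n_j\ge\nu_j$. This proves the second inequality in~\eqref{Eq_Global}.

The metric $\tilde g$ has cone angle $2\pi\alpha_j$ at $p_j$, and cone angle $2\pi(l+1)$ at a zero of $\Xi$ of order $l$. By~\eqref{Eq_Beta} and~\eqref{Eq_Degree}, the left hand side of~\eqref{Eq_Heins} equals
\begin{equation}\label{Eq_Angles}
\deg\mathcal Z+\sum(n_j-\beta_j)=6(\gamma-1)-\sum\beta_j.
\end{equation}
Thus~\eqref{Eq_Heins} is the first inequality in~\eqref{Eq_Global}.

Conversely, assume~\eqref{Eq_Global}. Put $n_j=\nu_j$ and $\alpha_j=n_j+1-\beta_j$. Then $\alpha_j=0$ at logarithmic points and $\alpha_j>0$ at the others. Choose an effective divisor $\mathcal Z$ disjoint from the $p_j$ and satisfying~\eqref{Eq_Degree}. The line bundle $\Lambda=K_\Sigma^3(-\mathcal Z-\sum n_jp_j)$ has degree zero, so it lies in the image of the exponential map $H^1(\Sigma,\mathcal O)\to H^1(\Sigma,\mathcal O^*)$.

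We now follow the classical construction of Baker--Akhiezer functions. For $N=\max(2\gamma-1,0)$ we have $H^1(\Sigma,\mathcal O(Np_1))=0$. Cover $\Sigma$ by $\Sigma\setminus\{p_1\}$ and a coordinate disc about $p_1$. Then every class in $H^1(\Sigma,\mathcal O)$ is represented by a cocycle $\phi(1/z)$, where $\phi$ is a polynomial of degree at most $N$ with $\phi(0)=0$. So for some such $\phi$ the bundle $\Lambda$ has a nowhere vanishing holomorphic section on $\Sigma\setminus\{p_1\}$, which near $p_1$ is $e^{\phi(1/z)}$ times a local generator. This section is a cubic form $\Xi$ on $\Sigma\setminus\{p_1,\dots,p_k\}$ with zero divisor $\mathcal Z$ and winding number $n_j$ at $p_j$. It is meromorphic at $p_2,\dots,p_k$.

By~\eqref{Eq_Angles} and Heins' theorem, there is a metric of curvature $-1$ with angle $2\pi\alpha_j$ at $p_j$ and angle $2\pi(l+1)$ at each point of multiplicity $l$ in $\mathcal Z$. Its developing map $\tau$ extends holomorphically over the latter points, where $d\tau$ vanishes to order $l$. Proposition~\ref{Prop_Construct} provides a special K\"ahler structure on $\Sigma\setminus\{p_1,\dots,p_k\}$ with invariants $(n_j,\alpha_j)$ at $p_j$. By~\eqref{Eq_Beta} it has the prescribed singularities.
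\end{proof}

\begin{ex}\label{Ex_Torus}
On an elliptic curve prescribe two logarithmic singularities with exponents $2$ and $0$. Then~\eqref{Eq_Global} holds, so such a structure exists. It has $n_1=1$ and $n_2=-1$, and no elliptic function has just one simple pole. Hence the cubic form of \emph{every} such structure has an essential singularity.
\end{ex}

\begin{ex}
Every degree $r\in\{0,\dots,m\}$ occurs in~\eqref{Eq_Det} already for a smooth divisor, so the two types of~\eqref{Eq_Main} become $m+1$ types. For $r=0$ take the Euclidean metric. For $r\ge1$ pull back the product special K\"ahler metric
\[
\sum_{a\le r}(-\log|u_a|)\,|du_a|^2+\sum_{a>r}|du_a|^2
\]
to $M_1$ by the local biholomorphism $u_1=z_1$, $u_a=z_1(2+z_a)/3$ for $2\le a\le r$, and $u_a=z_a$ for $a>r$. The result has $\det(g_{a\bar b})=|z_1|^{2r-2}\ell_1^r\,(C+o(1))$.
\end{ex}

\begin{ex}
In Theorem~\ref{Thm_AllDim}(ii), non-degeneracy cannot be weakened to $\Xi\not\equiv0$. Indeed, the product metric $|e^{1/z_1}dz_1|^2+(1-|z_2|^2)|dz_2|^2$ on $B_1^*\times B_1$ is special K\"ahler and admits no polynomial bound, while its cubic form is a non-zero constant multiple of $dz_2^3$.
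\end{ex}

\begin{thebibliography}{SWX26}

\bibitem[BP13]{BP} K.~Biswas and R.~P\'erez-Marco, \emph{Uniformization of higher genus finite type log-Riemann surfaces}, arXiv:1305.2339.

\bibitem[CH17]{CH} M.~Callies and A.~Haydys, \emph{Local models of isolated singularities for affine special K\"ahler structures in dimension two}, arXiv:1711.09118.

\bibitem[Den22]{Deng} Y.~Deng, \emph{On the nilpotent orbit theorem of complex variations of Hodge structure}, arXiv:2203.04266.

\bibitem[EL92]{EL} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[FSX17]{FSX} Y.~Feng, Y.~Shi, and B.~Xu, \emph{Isolated singularities of conformal hyperbolic metrics}, arXiv:1711.01018.

\bibitem[Fre99]{Freed} D.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. \textbf{203} (1999), 31--52.

\bibitem[Hay15]{Hay} A.~Haydys, \emph{Isolated singularities of affine special K\"ahler metrics in two dimensions}, Comm. Math. Phys. \textbf{340} (2015), 1231--1237.

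\bibitem[HX20]{HX} A.~Haydys and B.~Xu, \emph{Special K\"ahler structures, cubic differentials and hyperbolic metrics}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~37.

\bibitem[Hei62]{Heins} M.~Heins, \emph{On a class of conformal metrics}, Nagoya Math. J. \textbf{21} (1962), 1--60.

\bibitem[Hub57]{Huber} A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[LX20]{LX} J.~Li and B.~Xu, \emph{Isolated singularities of flat metrics on Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4057--4064.

\bibitem[Lu99]{Lu} Z.~Lu, \emph{A note on special K\"ahler manifolds}, Math. Ann. \textbf{313} (1999), 711--713.

\bibitem[Nev32]{Nev} R.~Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. \textbf{58} (1932), 295--373.

\bibitem[Nit57]{Nitsche} J.~Nitsche, \emph{\"Uber die isolierten Singularit\"aten der L\"osungen von $\Delta u=e^u$}, Math. Z. \textbf{68} (1957), 316--324.

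\bibitem[SS22]{SS} C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sch73]{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[SWX26]{SWX} Y.~Shi, K.~Wang, and B.~Xu, \emph{Polynomial area growth and cubic singularities of affine special K\"ahler metrics in real dimension two}, arXiv:2609.32087.

\bibitem[TZ17]{TZ} V.~Tosatti and Y.~Zhang, \emph{Collapsing hyperk\"ahler manifolds}, arXiv:1705.03299.

\end{thebibliography}

\end{document}
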